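\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill\rule{1.5ex}{1.5ex}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DT}{\Delta_{\mathcal T}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title{Polytopes and universality in the local profiles of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bubeck and Linial proved that the limit set of $k$-profiles of trees is convex. We show that it is the limit, at a polynomial rate, of an explicit increasing sequence of rational polytopes, and we determine how complicated this limit is. For $k$ large in terms of $d$, the rational projections to $\R^d$ of its rational sections are exactly the compact sets cut out by a recursively enumerable family of rational half-spaces. For every $k\ge107$ it is undecidable whether a given linear inequality holds on the limit set. We also find the least joint density of paths and stars up to a factor $e^{o(k)}$.
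\end{abstract}

\section{Introduction}

Fix $k\ge4$ and list the $k$-vertex trees as $T^k_1,\dots,T^k_{N_k}$, with the path first and the star second. For a finite tree $T$ with at least $k$ vertices, let $c(T)\in\Z^{N_k}$ be the vector whose $i$-th coordinate counts the subtrees of $T$ isomorphic to $T^k_i$, and let $Z(T)$ be the sum of its coordinates. The \emph{$k$-profile} of $T$ is $c(T)/Z(T)$. We study the compact set
$$\DT(k)=\Big\{\lim_{n\to\infty} c(T_n)/Z(T_n)\ :\ |T_n|\to\infty\Big\}.$$
Let $\DT(k,D)$ be defined in the same way using only trees of maximum degree at most $D$. Let $e_2$ be the profile of a large star, and put
$$\Pi_D=\conv\big(\DT(k,D)\cup\{e_2\}\big).$$
Distances are measured in the $\ell_1$ norm, and $\N=\{0,1,2,\dots\}$.

The main theorem of Bubeck and Linial \cite{BL16} says that $\DT(k)$ is convex, and they proposed to find the inequalities that define it. A few faces are now known for $k=5$ \cite{BL16,BEMS16,B25}. For general $k$ it is known that $p_1=0$ forces $p=e_2$ \cite{BEMS16,CSW17}, and there are results on inducibility \cite{CKMW22}. In Section \ref{sec:poly} we strengthen convexity to an effective description.

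\begin{theorem}\label{th:poly}
For every $D\ge k$ the set $\Pi_D$ is a polytope whose vertices are rational and can be computed from $k$ and $D$. Moreover $\Pi_D\subseteq\Pi_{D+1}\subseteq\DT(k)$, and every point of $\DT(k)$ is within distance $k^{4k}D^{-1/(k-1)}$ of $\Pi_D$.
\end{theorem}

Thus $\DT(k)$ is the closure of $\bigcup_D\Pi_D$, and it can be computed to any precision. One would like to go further, and obtain an exact list of its vertices or a test for its inequalities. Our main result shows how far this is from being possible. Following \cite{CGHU12}, call a nonempty compact set $K\subseteq\R^d$ \emph{effective} if it is the intersection of a recursively enumerable family of half-spaces $\{z: a\cdot z\le b\}$ with $(a,b)\in\Z^{d+1}$. Examples are the unit ball, the single point $\{\pi\}$, and the interval $[0,\omega]$ where $\omega$ is the limit of any computable decreasing sequence of positive rationals. We prove the following in Section \ref{sec:univ}.

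\begin{theorem}\label{th:univ}
For every $d$ there is $k_0(d)$ such that for every $k\ge k_0(d)$ and every nonempty $K\subseteq\R^d$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is the image of $\DT(k)\cap V$ under a rational linear map, for some rational subspace $V$.
\item[(ii)] $K$ is effective.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ext}
For $k\ge k_0(2)$ the set $\DT(k)$ has continuum many extreme points. In particular some of them have a transcendental coordinate, and so lie in no $\Pi_D$.
\end{corollary}

The closest earlier result, and the model for Theorem \ref{th:univ}, is due to Chazottes, Gambaudo, Hochman and Ugalde \cite{CGHU12}. They showed that the marginals of shift-invariant measures on $\Z$ form rational polytopes, while on $\Z^2$ every effective set is a rational image of a face of a set of marginals. Their proof rests on two-dimensional tilings. By Theorem \ref{th:poly} trees of bounded degree behave like $\Z$, so in our case all the complexity has to come from large degrees.

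The question of testing inequalities is settled in Section \ref{sec:undec}.

\begin{theorem}\label{th:undec}
Fix $k\ge107$. No algorithm decides, given $w\in\Z^{N_k}$, whether $w\cdot p\ge0$ for all $p\in\DT(k)$.
\end{theorem}

The analogous statement for dense graphs is the theorem of Hatami and Norine \cite{HN11}, and Cs\'oka \cite{Cs11} proved a related result for graphs of bounded degree. It was suggested in \cite{BL16} that convexity might make trees more tractable than graphs, and Problem 7 there asks for an analog of flag algebras. Theorem \ref{th:poly} provides a finite certificate for every inequality that holds strictly on $\DT(k)$, and for every inequality that fails. By Theorem \ref{th:undec}, therefore, no system of checkable proofs yields exactly the valid inequalities when $k\ge107$.

Finally we consider the minimum of $p_1+p_2$ on $\DT(k)$. Bubeck and Linial placed it between $1/(2N_kk^{2k})$ and a quantity exponentially small in $k$. Czabarka, Sz\'ekely and Wagner \cite{CSW17} raised the lower bound to $1/(2(k-1)^{k-1}(k-1)!)$, which is $k^{-(2+o(1))k}$. In Section \ref{sec:sp} we find the true rate.

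\begin{theorem}\label{th:sp}
We have
$$k^2(ek)^{-k}\ \le\ \min_{p\in\DT(k)}(p_1+p_2)\ \le\ (ek)^{-k}\,e^{O(\sqrt k\log k)}.$$
\end{theorem}

Theorems \ref{th:univ} and \ref{th:undec} say nothing about small $k$. This and other remaining questions are collected in Section \ref{sec:open}.

\section{Approximation by polytopes}\label{sec:poly}

This section contains the proof of Theorem \ref{th:poly}. Degrees always refer to the ambient tree $T$. We often use the fact that, among vertices of degree at most $\mu$, a subtree can be enlarged by $j$ edges to a subtree with at most $k$ vertices in at most $(k\mu)^j$ ways. We also need the bound
\begin{equation}\label{eq:moment}
\sum_v\deg(v)^{k-1}\le(k-1)^{k-1}\sum_v\Big(1+\binom{\deg(v)}{k-1}\Big)\le k^kZ(T).
\end{equation}
It holds because the binomial coefficients count stars, and because $|T|\le kZ(T)$, as every vertex lies in a $k$-vertex subtree.

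Given $D\ge k$, call a vertex \emph{heavy} if its degree exceeds $D$ and \emph{light} otherwise. A $k$-vertex subtree is \emph{mixed} if it contains a heavy vertex but is not a star with a heavy center. The next lemma is a variant of the estimates for non-stars in \cite{BEMS16,CSW17}.

\begin{lemma}\label{lem:mixed}
There are at most $k^{2k}D^{-1/(k-1)}Z(T)$ mixed subtrees.
\end{lemma}

\begin{proof}
Root $T$ and put $\epsilon=D^{-1/(k-1)}$. Assign each mixed subtree to one of its vertices $u$ of largest degree. Then $\mu=\deg(u)>D$. At most $(k\mu)^{k-2}\le k^{k-2}\epsilon\mu^{k-1}$ of the subtrees assigned to $u$ contain the parent of $u$. Each of the others contains a child $z$ of $u$ and a child of $z$, so there are at most $\sum_z\deg(z)(k\mu)^{k-3}$ of them. Now
$$\deg(z)\,\mu^{k-3}\le\mu^{-1/(k-1)}\big(\mu^{k-2}+\deg(z)^{k-1}\big).$$
Indeed, the first term on the right suffices if $\deg(z)\le\mu^{(k-2)/(k-1)}$, and the second suffices otherwise, since $(k-2)^2-1=(k-1)(k-3)$. Every vertex has at most one parent, so summing over $u$ gives at most $(k^{k-2}+2k^{k-3})\,\epsilon\sum_v\deg(v)^{k-1}$ mixed subtrees. Apply \eqref{eq:moment}.
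\end{proof}

\step{Step 1: bounded degrees.} We use a pumping argument, as in Parikh's theorem \cite{Pa66}. Consider rooted trees in which every vertex has at most $D-1$ children. Any tree of maximum degree at most $D$, rooted at a leaf, is of this kind. The \emph{type} of a rooted tree is the isomorphism class of the ball of radius $k$ around its root. Let $t$ be the number of types, and write $T_u$ for the subtree formed by $u$ and its descendants. Replacing $T_u$ by a tree $R$ of the same type changes $c(T)$ by $c(R)-c(T_u)$ and preserves the type of $T$.

A \emph{pump} is a rooted tree $R$ with a non-root vertex $v$ such that $R$ and $R_v$ have the same type. Its vector is $g=c(R)-c(R_v)$. It is nonnegative. It is also nonzero, because equality of the types forces $R$ to have height at least $k$, so that its root lies in a $k$-vertex subtree. Let $G_D$ be the set of vectors $g/\|g\|$ over all pumps of height at most $t$. This is a finite set of rational points, computable from $k$ and $D$.

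Suppose that $T$ has height at least $t$. Among the last $t+1$ vertices of a longest path from the root there are two, $u$ above $v$, with $T_u$ and $T_v$ of the same type. Then $(T_u,v)$ is a pump of height at most $t$, and replacing $T_u$ by $T_v$ subtracts its vector from $c(T)$. We repeat this until the height is less than $t$. It follows that
\begin{equation}\label{eq:pump}
c(T)\ \text{is within distance } O_{k,D}(1)\text{ of the cone generated by }G_D .
\end{equation}
In particular $\DT(k,D)\subseteq\conv(G_D)$.

\step{Step 2: realizing the polytope.} Given a pump $(R,v)$ with vector $g$, put $R^1=R$ and obtain $R^{n+1}$ from $R$ by replacing $R_v$ with $R^n$. All these trees have the same type, so $c(R^n)=ng+O(1)$.

Let $p=\lambda_0e_2+\sum_i\lambda_ig_i/\|g_i\|$ be a convex combination. For each $i$ with $\lambda_i>0$ take the iterate of order $\lfloor\lambda_in/\|g_i\|\rfloor$ of the $i$-th pump. If $\lambda_0>0$, take also a star with $\lambda_0n+o(n)$ subtrees on $k$ vertices. As in the gluing of \cite{BL16}, we join these trees in a chain by edges between leaves. All degrees are $O(n^{1/(k-1)})$, so each joining edge lies in $o(n)$ subtrees on $k$ vertices. The resulting tree therefore has $c=np+o(n)$, and its maximum degree is at most $D$ when $\lambda_0=0$. Hence
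$$\DT(k,D)=\conv(G_D)\qquad\text{and}\qquad\Pi_D=\conv(G_D\cup\{e_2\})\subseteq\DT(k).$$
The inclusion $\Pi_D\subseteq\Pi_{D+1}$ is clear from the definition.

\step{Step 3: removing heavy vertices.} Let $T$ be any tree with at least $k$ vertices. Put $\epsilon=D^{-1/(k-1)}$ and $Z=Z(T)$. By \eqref{eq:moment} the sum $\Gamma$ of the degrees of the heavy vertices is at most $k^k\epsilon Z$.

Subdivide every edge that has a heavy end into a path of $k$ edges. Then replace each heavy vertex $u$ by a path on $\deg(u)$ vertices, each of which receives one of the edges at $u$. The resulting tree $T'$ has maximum degree at most $D$. It consists of the light vertices and at most $k\Gamma$ new vertices, each of degree at most $3$.

The $k$-vertex subtrees made of light vertices are the same in $T$ and $T'$. At most $k\Gamma(3k)^{k-1}$ subtrees on $k$ vertices of $T'$ are made of new vertices. Any other $k$-vertex subtree of $T'$ consists of a light subtree $A_0$ of $T$ and initial segments of some subdivided edges that leave $A_0$. Adding the heavy ends of these edges to $A_0$ gives a subtree $A$ of $T$, and each $A$ arises at most $2^k$ times. For at most $\Gamma$ choices, $A$ is a single edge. Otherwise $A$ has a light internal vertex, and by adding neighbors of one of its heavy leaves we extend it to a mixed subtree. A mixed subtree contains at most $2^k$ subtrees $A$.

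Let $s$ be the number of $k$-vertex stars in $T$ with a heavy center. By Lemma \ref{lem:mixed},
$$\|c(T)-c(T')-se_2\|\le k^{2k}\epsilon Z+k\Gamma(3k)^{k-1}+2^k\big(\Gamma+2^kk^{2k}\epsilon Z\big)\le4k^{3k}\epsilon Z .$$
We apply \eqref{eq:pump} to $T'$ and let $|T|\to\infty$. This shows that every $p\in\DT(k)$ is within distance $4k^{3k}\epsilon$ of a point $\lambda p'$ with $\lambda\ge0$ and $p'\in\Pi_D$. Since $\|p\|=\|p'\|=1$, we also have $|1-\lambda|\le4k^{3k}\epsilon$. Thus $\|p-p'\|\le8k^{3k}\epsilon\le k^{4k}\epsilon$, and Theorem \ref{th:poly} follows.

\section{Sections of the limit set}\label{sec:univ}

Here we prove Theorem \ref{th:univ} and Corollary \ref{cor:ext}. That (i) implies (ii) follows from Theorem \ref{th:poly}. For $t\ge k$, the points within distance $k^{4k}/t$ of $\Pi_{t^{k-1}}$ form a computable rational polytope $O_t$, and $\bigcap_tO_t=\DT(k)$. By compactness, for any rational linear map $L$,
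$$L(\DT(k)\cap V)=\bigcap_{t\ge k} L(V\cap O_k\cap\dots\cap O_t).$$
The sets on the right are computable rational polytopes, and we enumerate their defining inequalities.

The converse uses trees shaped like a complete binary tree, in which integers are stored as bunches of leaves. The ends of the binary tree carry labels in $\{0,1\}^d$. Each branch vertex stores the average of the labels below it, and each level tests this average against at most one inequality of $K$. The integers at level $h$ are polynomial in $h$ while that level holds a fraction $2^{-h}$ of the branch vertices, so the profile does not degenerate to $e_2$. The difficulty is that a profile only counts subtrees with exactly $k$ vertices. We pad smaller patterns with long legs, and we first have to pass to a face of $\DT(k)$ on which these legs are sure to exist.

Throughout, $(T_n)$ is a sequence of trees with $|T_n|\to\infty$ whose profiles tend to $p$. We drop the index and write $Z=Z(T_n)$. A set of vertices is \emph{negligible} if it has size $o(Z)$, and ``almost every'' means outside a negligible set.

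\begin{lemma}\label{lem:negl}
Let $X$ be negligible. Then $\sum_{v\in X}\deg(v)=o(Z)$, the vertices within any fixed distance of $X$ form a negligible set, and only $o(Z)$ subtrees on $k$ vertices other than stars meet $X$.
\end{lemma}

\begin{proof}
Fix $D\ge k$. By \eqref{eq:moment} the sum of the degrees is at most $D|X|+k^kZ/D^{k-2}$. By Lemma \ref{lem:mixed} the number of subtrees is at most $|X|(kD)^{k-1}+k^{2k}D^{-1/(k-1)}Z$. Let $n\to\infty$ and then $D\to\infty$. The second assertion follows by iterating the first.
\end{proof}

An \emph{arm} at a vertex $v$ is a component of $T-v$ together with its edge to $v$. Its \emph{length} is the largest distance from $v$ to one of its vertices. A \emph{node} is a vertex with at least three arms of length at least $2$. A \emph{spider} is a tree formed by paths, its legs, issuing from a common center. For a $k$-vertex tree $E$, let $\emb(E)$ be the number of embeddings (injective homomorphisms) of $E$ into $T$. This is a fixed integer multiple of a coordinate of $c(T)$.

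\step{Step 1: model trees.} Let $m$ and $r\ge2$ be integers, to be chosen in Step 4 as functions of $d$, and let $k$ be large in terms of them. Put $\rho=\lceil k/2\rceil$ and $s=\lfloor\rho/2\rfloor-m-1$. The \emph{register positions} are the $2m$ numbers $s+i$ and $\rho-s-i$ for $1\le i\le m$. Call $\ell$ \emph{safe} if $\ell=2$ or $0.6\rho\le\ell\le\rho$. For large $k$ all register positions lie strictly between $2$ and $0.6\rho-1$.

A \emph{model tree} is built as follows. Start from a tree with all degrees $1$ or $3$, other than a single edge, and replace every edge by a path of $\rho$ edges. Attach any numbers of leaves at the register positions of these paths. On each path that ends in a leaf we may also attach one leaf, a \emph{flag}, at distance $2$ from the other end. The nodes of a model tree are the original vertices of degree $3$.

Let $F_0$ be the face of $\DT(k)$ on which $p_i=0$ whenever $T^k_i$ embeds in no model tree. Call a vertex of $T$ \emph{clean} if every $k$-vertex subtree containing it embeds in a model tree. If $p\in F_0$, then almost every vertex is clean. A clean node $v$ has the following properties.
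\begin{enumerate}
\item[(a)] It has exactly three arms.
\item[(b)] A vertex at distance $t$ from $v$, where $1\le t<\rho$, is not a node. Its degree is at most $3$ if $t=2$, and at most $2$ if $t$ is neither $2$ nor a register position.
\item[(c)] If an arm at $v$ is \emph{flagged}, meaning that it has a vertex of degree $3$ at distance $2$ from $v$, then its length is at most $\rho$.
\end{enumerate}
Indeed, these hold in model trees, and a violation would be visible in a subtree with at most $\rho+13\le k$ vertices in which $v$ is a node. Furthermore:
\begin{enumerate}
\item[(d)] If $\ell$ is safe, each arm at $v$ contains at most one path of length $\ell$ starting at $v$.
\end{enumerate}
For two such paths would part either at a node or at distance $\ell-1$ from $v$, and both are excluded by (b).

An arm at a clean node is \emph{long} if its length is at least $\rho$. It is \emph{terminal} if it is long and flagged, and \emph{linked} if it has a node at distance $\rho$ from $v$. By (c) it cannot be both. A node is \emph{full} if it is clean and its three arms are long.

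\step{Step 2: a face on which the nodes are full.} We use three $k$-vertex trees:
\begin{itemize}
\item $E_1$ is the spider with legs of lengths $2$, $\rho-1$, $k-\rho-2$.
\item $E_2$ is the spider with legs of lengths $2$, $\rho$, $k-\rho-4$, with a leaf attached to the second leg at distance $2$ from the center.
\item $E_3$ is the spider with legs of lengths $2$, $\rho$, $k-\rho-7$, with two paths of length $2$ attached to the end of the second leg.
\end{itemize}
All these lengths are safe. Define linear functionals of $c(T)$ by
$$\sigma=\emb(E_1)/6,\qquad\theta=\emb(E_2)/2,\qquad\eta=\emb(E_3)/4 .$$
We sort embeddings by the image $v$ of the center, which is a node. By Lemma \ref{lem:negl} a negligible set of nodes contributes $o(Z)$. For a clean node $v$, properties (a)--(d) give the following. It contributes $1$ to $\sigma$ if it is full, and at least $1/3$ if it has exactly two long arms. Its contribution to $\theta$ is at most its number of terminal arms, with equality if it is full. If $v$ is full and all vertices at distance $\rho$ from it are clean, its contribution to $\eta$ is its number of linked arms.

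\begin{lemma}\label{lem:full}
The functional $\sigma-\theta$ is nonnegative on $F_0$. If $p$ lies in the face $F_1$ of $F_0$ on which it vanishes, then almost every node is full.
\end{lemma}

\begin{proof}
Let $p\in F_0$. Let $n_3$ be the number of full nodes and $n_2$ the number of clean nodes with exactly two long arms. Then $\sigma\ge n_3+n_2/3$.

Root $T$ anywhere. The height of a vertex is its largest distance to a descendant. Call a vertex \emph{tall} if its height is at least $\rho-1$, and a \emph{tip} if its height is exactly $\rho-1$. The tall vertices form a rooted subtree whose childless vertices are the tips. So if $v$ has $t(v)$ tall children, the number of tips is at most $1+\sum_v\max(t(v)-1,0)$. A clean vertex of depth at least $\rho$ with $t(v)\ge2$ is a full node, and has $t(v)=2$. By Lemma \ref{lem:negl} the unclean vertices and those of smaller depth contribute $o(Z)$. Hence there are at most $n_3+o(Z)$ tips.

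A terminal arm at a clean node of depth greater than $\rho$ points away from the root and has length exactly $\rho$. It therefore starts with a tip, a child of the node. Let $n_1$ be the number of tips that do not start a terminal arm in this way. Then $\theta\le n_3-n_1+o(Z)$, and so
$$\sigma-\theta\ge n_1+n_2/3-o(Z).$$
This proves the first assertion, and shows that $n_1+n_2=o(Z)$ when $p\in F_1$.

In that case almost every node $v$ is at distance more than $2\rho$ from the root, from the unclean vertices, and from the vertices counted by $n_1$ and $n_2$. We claim that such a node is full. Its upward arm is long. If it has a tall child, then it has two long arms, and hence three. Suppose it has none, and let $u$ be the first tall vertex on the path from $v$ to the root, possibly $v$ itself. The distance from $v$ to $u$ is less than $\rho$. If $u$ is a tip, then the node $v$ lies in a terminal arm, contrary to (b). If $u$ is not a tip, then $u\ne v$, and $u$ has a tall child as well as a child leading to $v$ that is not tall. So $u$ is counted by $n_2$, again a contradiction.
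\end{proof}

\step{Step 3: polynomials become linear functionals.} Let $\alpha$ be an arm at a full node, and consider its path of length $\rho$. Let $f(\alpha)$, $y_i(\alpha)$ and $\bar y_i(\alpha)$ be the degrees, minus $2$, of the vertices at positions $2$, $s+i$ and $\rho-s-i$ on this path. We call $f(\alpha)\in\{0,1\}$ and $y(\alpha),\bar y(\alpha)\in\N^m$ the \emph{data} of the arm. If $\alpha$ links two full nodes, then $y$ and $\bar y$ are interchanged when we read the path from its other end.

\begin{lemma}\label{lem:read}
Let $Q$ be a rational polynomial of degree at most $r$ in the data of three arms. There is a rational linear functional $\lambda_Q$, vanishing at $e_2$, with the following property. If $U$ is a set of full nodes containing almost every node, then
$$\lambda_Q(c(T))=\sum_{v\in U}\ \sum_{(\alpha,\alpha',\alpha'')}Q(\alpha,\alpha',\alpha'')+o(Z),$$
where the inner sum is over the six orderings of the arms at $v$.
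\end{lemma}

\begin{proof}
By linearity we may assume that $Q$ is a product of falling factorials of the variables, of total degree $j\le r$. Since $k$ is large, there is a spider with three legs of lengths in $[0.6\rho,\rho]$ and with $k-1-j$ edges. For each factor $x(x-1)\cdots(x-i+1)$ of $Q$, attach $i$ leaves at the leg and position to which the variable $x$ refers. This gives a $k$-vertex tree $E$ that is not a star. By (d), the number of embeddings of $E$ that send the center to a full node $v$ is exactly the inner sum. Take $\lambda_Q=\emb(E)$ and apply Lemma \ref{lem:negl}.
\end{proof}

\step{Step 4: a local rule for $K$.} Let $K\subseteq\R^d$ be effective. Affine maps agree with linear maps on $\DT(k)$, so after a rational affine change of coordinates we may assume $K\subseteq[0,1]^d$. Let $\mathcal H\subseteq\Z^{d+1}$ be a recursively enumerable set of pairs $(a,b)$ whose half-spaces intersect in $K$.

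By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma93}, every recursively enumerable set of tuples in $\N$ is a coordinate projection of the set of zeros, with coordinates in $\N$, of an integer polynomial. We apply this once, to a universal recursively enumerable set, and then substitute the index of $\mathcal H$. We obtain an integer polynomial $P$ in $\nu$ variables such that
$$\mathcal H=\{(a(x),b(x)):\ x\in\N^\nu,\ P(x)=0\},$$
where each coordinate of $(a(x),b(x))$ is a difference of two coordinates of $x$. The number $\nu$ and the degree of $P$ are bounded in terms of $d$ alone. After adding an unused variable, every element of $\mathcal H$ comes from infinitely many $x$. Let $\psi:\N^\nu\to\N$ be the iterated Cantor pairing. It is a polynomial bijection with $x_i\le\psi(x)$ for all $i$.

Put $m=d+\nu+8$, and name the coordinates of a vector $y\in\N^m$ as
$$y=(h,\ q,\ j,\ x,\ s_1,\dots,s_6),\qquad j\in\N^d,\quad x\in\N^\nu .$$
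Given ordered arms $(\alpha,\alpha',\alpha'')$ at a full node, write $y=y(\alpha)$, $y'=\bar y(\alpha')$ and $y''=\bar y(\alpha'')$, and prime their coordinates accordingly. The \emph{rule} consists of four conditions.
\begin{enumerate}
\item[(R1)] $\bar y(\alpha)=y(\alpha')=y(\alpha'')=0$, $f(\alpha)=0$, and $q,q',q''\ge1$.
\item[(R2)] $h'=h''=h-1$ and $2j/q=j'/q'+j''/q''$.
\item[(R3)] Either $h\ge2$ and $f(\alpha')=f(\alpha'')=0$, or else $h=q'=q''=f(\alpha')=f(\alpha'')=1$ and $j',j''\in\{0,1\}^d$.
\item[(R4)] $\psi(x)=h$, and either $P(x)^2\ge1$ or $a(x)\cdot j/q\le b(x)+a(x)\cdot a(x)/h$.
\end{enumerate}
After clearing denominators, the rule is built by ``and'' and ``or'' from polynomial equations and six polynomial inequalities $g_i\ge0$, all with integer coefficients. Replace each equation $g=0$ by $g^2$, the $i$-th inequality by $(g_i-s_i)^2$, ``and'' by a sum and ``or'' by a product. This gives a polynomial $Q_0\ge0$ whose vanishing implies the rule. Conversely, if the rule holds and $s_i=\max(g_i,0)$ for all $i$, then $Q_0=0$.

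Let $Q$ be the product of $Q_0$ over the six orderings of the arms. Its degree is at most some $r$ that depends only on $d$. This fixes $m$ and $r$, and hence $k_0(d)$.

\step{Step 5: the rule confines the labels to $K$.} Let $p\in F_1$. By Step 2, the value of $3\sigma-\theta-\eta$ is, up to $o(Z)$, the number of arms at full nodes that are neither terminal nor linked. So $3\sigma-\theta-\eta$ is nonnegative on $F_1$. By Lemmas \ref{lem:full} and \ref{lem:read}, so is $\lambda_Q$. Let $F$ be the face of $F_1$ on which both vanish. It is a face of $\DT(k)$, and it is the intersection of $\DT(k)$ with a rational subspace.

Call a node \emph{correct} if it is full, each of its arms is terminal or linked, and some ordering of its arms obeys the rule. Let $p\in F$. Since $Q$ takes values in $\N$, almost every node is correct.

At a correct node, $\alpha$ is the only arm with $y\ne0$. We call it the \emph{parent arm}, we call the other two the \emph{child arms}, and we call $h$ the \emph{level} of the node. Parent arms are linked. Child arms are linked at levels $h\ge2$ and terminal at level $1$. In the latter case we call $j'$ and $j''$ their \emph{labels}. By (R1), a path linking two correct nodes is a parent arm at one end and a child arm at the other, and both ends read the same nonzero vector from it.

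Lemma \ref{lem:read}, applied to $f(\alpha)/2$ and to its products with the $j$-coordinates of $\bar y(\alpha)$, gives rational linear maps $L_0$ to $\R$ and $L$ to $\R^d$. Up to $o(Z)$, they compute the number of terminal arms at correct nodes and the sum of their labels. In particular $0\le L_i(p)\le L_0(p)$ for $1\le i\le d$.

Fix $x$ with $P(x)=0$ and $H=\psi(x)\ge1$, and write $(a,b)=(a(x),b(x))$. By Lemma \ref{lem:negl}, almost every correct node has only correct nodes within distance $2H\rho$. Start from such a node of level $1$ and follow parent arms up to level $H$. Below the node we reach, the child arms form a complete binary tree of correct nodes with $2^H$ terminal arms. By (R2) and induction, the average of their labels is the vector $j/q$ of the top node. Since $\psi$ is injective, (R4) gives $a\cdot j/q\le b+a\cdot a/H$.

Distinct top nodes give disjoint sets of terminal arms, because the way up is unique. These sets cover all but $o(Z)$ of the terminal arms at correct nodes. Summing over them yields
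$$a\cdot L(p)\le\big(b+a\cdot a/H\big)L_0(p).$$
For each $(a,b)\in\mathcal H$ we may take $H$ arbitrarily large. Hence
\begin{equation}\label{eq:sound}
L(p)\in L_0(p)\,K\qquad\text{for every }p\in F.
\end{equation}

\step{Step 6: every point of $K$ occurs.} Fix $z\in K$. Let $q_h$ be the least power of $2$ that is at least $\max(h,1)$. Take a complete binary tree with levels $H,\dots,0$, and add an edge above its root. From the top down, we assign to each vertex of level $h$ a vector $j\in\{0,\dots,q_h\}^d$ with
$$\|j/q_h-z\|_\infty\le1/q_h .$$
The choice at the root is arbitrary. If $q_{h-1}=q_h$, both children receive $j$. Otherwise $q_{h-1}=q_h/2$, and they receive $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$, rounded coordinatewise. In both cases the bound is preserved and (R2) holds.

At a vertex of level $h\ge1$ put $q=q_h$ and $x=\psi^{-1}(h)$. If $P(x)=0$, then
$$a(x)\cdot j/q\le b(x)+\|a(x)\|_1/q_h\le b(x)+a(x)\cdot a(x)/h,$$
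so (R4) holds. Put $s_i=\max(g_i,0)$. At level $0$ use the vector $(0,1,j,0,\dots,0)$.

Replace each edge by a path of $\rho$ edges. On it, store the vector of its lower end as numbers of leaves, at distances $s+1,\dots,s+m$ from that end. Flag the paths that end at level $0$. We get a model tree $T_H$ with $2^H-1$ nodes and $2^H$ terminal arms. All its nodes are full and satisfy $Q=0$, and all but the top one are correct.

The integers stored at level $h$ are bounded by a polynomial in $h$ that does not depend on $z$ or $H$, and there are $2^{H-h}$ paths at that level. Therefore
$$Z(T_H)\le k^{k-1}\sum_v\deg(v)^{k-1}\le\Lambda\,2^H,$$
for an integer $\Lambda$ independent of $z$ and $H$. Let $p$ be a limit point of the profiles of $T_H$ as $H\to\infty$. On $T_H$ we have $\sigma-\theta=-1$ and $3\sigma-\theta-\eta=1$, while $\lambda_Q(p)=0$ by Lemma \ref{lem:read}. So $p\in F$. The average label tends to $z$, and thus
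\begin{equation}\label{eq:complete}
L_0(p)\ge1/\Lambda,\qquad L(p)=L_0(p)\,z .
\end{equation}

\step{Step 7: conclusion.} The star embeds in a model tree, and all our functionals vanish at $e_2$. So $e_2\in F$, and by mixing $p$ with $e_2$ we can achieve $L_0(p)=1/\Lambda$ in \eqref{eq:complete}. Together with \eqref{eq:sound} this gives
$$K=\Big\{\Lambda L(p):\ p\in F,\ \ \Lambda L_0(p)=\textstyle\sum_ip_i\Big\},$$
which proves Theorem \ref{th:univ}.

For Corollary \ref{cor:ext}, let $K$ be the disc inscribed in $[0,1]^2$, and let $z$ be on its boundary. Write the point $p$ of \eqref{eq:complete} as a convex combination of extreme points of $F$. Since $z$ is extreme in $K$, it follows from \eqref{eq:sound} that one of them has $L_0>0$ and $L/L_0=z$. Different $z$ give different points, and they are extreme in $\DT(k)$ because $F$ is a face.

\section{Linear inequalities}\label{sec:undec}

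We now prove Theorem \ref{th:undec}. Like \cite{IR95,HN11}, we reduce from Hilbert's tenth problem. Jones \cite{Jo82} showed that every recursively enumerable set has a Diophantine representation of degree $4$ in $58$ unknowns. So it is undecidable whether an integer polynomial $P$ of degree at most $4$ has a zero in $\N^{58}$. It has none exactly when $P^2-1\ge0$ on $\N^{58}$. The theorem thus follows from the next lemma with $m=58$ and $r=8$.

\begin{lemma}\label{lem:undec}
Let $m,r\ge1$ and $k\ge m+5r+9$. From an integer polynomial $Q$ of degree at most $r$ in $m$ variables one can compute $w\in\Z^{N_k}$ such that $w\cdot p\ge0$ on $\DT(k)$ if and only if $Q\ge0$ on $\N^m$.
\end{lemma}

\begin{proof}
Write $Q(y)=\sum_{|J|\le r}\gamma_J\binom yJ$, where $\binom yJ=\prod_i\binom{y_i}{J_i}$ and the $\gamma_J$ are integers. Put $\kappa=2^kr^r\sum_J|\gamma_J|$.

\step{Step 1: the functional.} Let $\ell=k-3r-7\ge2r+m+2$. Let $B$ be the spider with center $v_0$, three legs of length $2$, and a fourth leg $v_0v_1\cdots v_\ell$. It has $k-3r$ vertices. We call $v_1,\dots,v_{2r}$ \emph{spare} vertices and $v_{2r+1},\dots,v_{2r+m}$ \emph{registers}.

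Fix an embedding $\phi$ of $B$ in a tree $T$, and identify $B$ with its image. An \emph{extension} is a subtree of $T$ that contains $B$. It is \emph{regular} if it arises from $B$ by attaching at most one leaf to each spare vertex, any leaves to the registers, and a possibly trivial path to $v_\ell$. An extension that contains an irregular one is irregular. Let $I(\phi)$ be the number of irregular extensions with $k$ vertices.

Let $x_i=\deg(v_i)-2$ for $i\le2r$ and $y_i=\deg(v_{2r+i})-2$ for $i\le m$. Let $\tau_j$ be the number of paths of length $j$ that start at $v_\ell$ and avoid $v_{\ell-1}$. Put
$$W(\phi)=\sum_J\gamma_JU_J,\qquad U_J=x_1\cdots x_{2r}\binom yJ\tau_{r-|J|}.$$
The number $U_J$ counts the regular $k$-vertex extensions with a leaf at every spare vertex and $J_i$ leaves at the $i$-th register. Hence
$$\sum_\phi\big(W(\phi)+\kappa I(\phi)\big)=w\cdot c(T)$$
for an integer vector $w$ that is computable from $Q$. Since $B$ does not embed in a star, $w\cdot e_2=0$.

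\step{Step 2: sufficiency.} Suppose that $Q\ge0$ on $\N^m$ and that $T$ has diameter at least $k$. We show that $W(\phi)+\kappa I(\phi)\ge0$ for every $\phi$. We may assume that all $x_i\ge1$, since otherwise $W(\phi)=0$. In the first two cases below we prove $I(\phi)\ge2^{-k}r^{-r}\max_JU_J$, which is enough.

\textbf{Case 1:} Some $x_i\ge2$. Let $x_i$ be the largest, and take $i'\ne i$. In the extensions counted by $U_J$, use two leaves at $v_i$ and none at $v_{i'}$ instead of one at each. These extensions are irregular, and $\binom{x_i}2\ge x_ix_{i'}/4$. So $I(\phi)\ge U_J/4$ for every $J$.

\textbf{Case 2:} All $x_i=1$, and some irregular extension $A$ has at most $r+1$ edges outside $B$. Direct the edges outside $B$ away from $B$. Consider the registers, together with $v_\ell$ and its descendants within distance $r-1$. Let $u$ be one of these vertices with the most children, say $\mu$ of them, and put $\mu'=\max(\mu,1)$. Then $U_J\le(\mu')^r$ for every $J$.

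Since $A$ can be enlarged to $k$ vertices, $I(\phi)\ge1$. This suffices if $\mu<r$. If $\mu\ge r$, add to $A$ the path from $B$ to $u$ and any $r$ children of $u$. We have then used at most $(r+1)+(r-1)+r=3r$ edges outside $B$, so we can enlarge the result to exactly $k$ vertices. Each extension is obtained from at most $2^k$ sets of children. Hence $I(\phi)\ge2^{-k}\binom\mu r\ge2^{-k}(\mu/r)^r$.

\textbf{Case 3:} All $x_i=1$, and every extension with at most $r+1$ edges outside $B$ is regular. Then $T$ consists of $B$, leaves at the spare vertices and registers, and a tree hanging from $v_\ell$ that does not branch before depth $r$. If $\tau_r=0$, the diameter of $T$ is at most $\ell+r+2<k$, a contradiction. So $\tau_0=\dots=\tau_r=1$, and $W(\phi)=Q(y)\ge0$.

Large trees of bounded degree have large diameter. Thus $w\cdot p\ge0$ on every $\Pi_D$, and by Theorem \ref{th:poly} on $\DT(k)$.

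\step{Step 3: necessity.} Suppose that $Q(y)<0$. Attach to $B$ one leaf at each spare vertex and $y_i$ leaves at the $i$-th register. Take $n$ copies of this tree and a path on $n$ vertices, and join the vertex $v_\ell$ of the $i$-th copy to the $i$-th vertex of the path by a path of $k$ edges. Call the result $T_n$.

Only the copies of $v_0$ have four arms of length at least $2$, and $v_\ell$ is the only vertex at distance $\ell$ from $v_0$. So $B$ has exactly $6n$ embeddings in $T_n$, and each has $I(\phi)=0$ and $W(\phi)=Q(y)$. Since $Z(T_n)=O(n)$, any limit point $p$ of the profiles has $w\cdot p<0$.
\end{proof}

\section{Paths and stars}\label{sec:sp}

It remains to prove Theorem \ref{th:sp}. Write $P_k$ and $S_k$ for the numbers of $k$-vertex paths and stars. In the infinite rooted tree where every vertex has $\mu$ children, the number of $j$-vertex subtrees containing the root is the Fuss--Catalan number
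$$t_j(\mu)=\frac1j\binom{j\mu}{j-1}.$$

\step{Step 1: the lower bound.} As in \cite{CSW17}, assign each $k$-vertex subtree to one of its vertices $v$ of largest degree. At most $t_k(\deg v)$ subtrees are assigned to $v$. Moreover
$$t_k(\mu)\le\frac{(k\mu)^{k-1}}{k!}\le\frac{e^k}{k}\,\mu^{k-1}\le e^kk^{k-2}\Big(1+\binom\mu{k-1}\Big).$$
Hence $Z(T)\le e^kk^{k-2}(|T|+S_k)$. In a rooted tree, every vertex of depth at least $k-1$ is the lowest vertex of its own upward $k$-vertex path. So $P_k\ge|T|-O_{k,D}(1)$ when the degrees are at most $D$. This proves the bound on $\DT(k,D)$. It is trivial at $e_2$, and Theorem \ref{th:poly} extends it to $\DT(k)$.

\step{Step 2: the upper bound.} Let $k$ be large, and put $\mu=k-3$, $s=\lceil\sqrt k\rceil$ and $q=\lfloor(k-1)/s\rfloor$. Let $R$ be the complete $\mu$-ary tree of height $s$, so that $|R|=e^{O(\sqrt k\log k)}$. We form $k$-vertex subtrees of $R$ from the root, an $s$-vertex subtree rooted at each of its first $q$ children, and a fixed path on $k-1-qs$ vertices descending from one more child. Since $s!\le s^{s+1}e^{1-s}$,
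$$t_s(\mu)\ge\frac{(s(\mu-1))^{s-1}}{s!}\ge\frac{(e(k-4))^{s-1}}{s^2}.$$
As $q(s-1)=k-O(\sqrt k)$, it follows that
$$Z(R)\ge t_s(\mu)^q\ge(ek)^ke^{-O(\sqrt k\log k)}.$$

Join $n$ copies of $R$ in a chain by paths of $k$ edges between leaves. The maximum degree is $k-2$, so $S_k=0$. A path is determined by its two ends, and each vertex has at most $3(|R|+k)$ vertices within distance $k-1$. So $P_k\le3n(|R|+k)^2$, while $Z\ge nZ(R)$. Letting $n\to\infty$ gives the upper bound.

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item What is the least $k$ for which Theorem \ref{th:undec} holds? What is the least $k$ for which $\DT(k)$ has an irrational extreme point?
\item The set $\DT(5)$ is still not determined, and the millipedes listed in \cite{BEMS16} do not generate it. With $Y$ counting the third $5$-vertex tree, that list suggests the inequality $Y\le\frac{107}{40}S_5+\frac52P_5+O(1)$, which is false. To see this, take a long path whose degrees repeat $4,2,2$. At each vertex of degree $4$ hang two paths with degrees $2,2,5,7,7,5$, and complete the degrees with leaves. Each period adds $161$ to $S_5$, $134$ to $P_5$ and $768$ to $Y$, whereas $\frac{107}{40}\cdot161+\frac52\cdot134<766$.
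\item The face $F$ of Section \ref{sec:univ} contains $e_2$, and the inequalities of Section \ref{sec:undec} are tight at $e_2$. Is every face that avoids $e_2$ a rational polytope? Is the validity of $w\cdot p\ge0$ decidable when $w_2>0$?
\item Is it decidable whether a given rational vector belongs to $\DT(k)$?
\item What is the best exponent of $D$ in Theorem \ref{th:poly}, and what is the true size of the subexponential factor in Theorem \ref{th:sp}?
\end{enumerate}

\end{document}
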